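\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{question}[equation]{Question}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\renewcommand{\theenumi}{\roman{enumi}}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fP}{\mathfrak P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\DeclareMathOperator{\rank}{rank}
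\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\grade}{grade}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\height}{ht}
\newcommand{\defi}[1]{{\bfseries\upshape #1}}

\title{Sizes of free resolutions over a local ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Berkesch, Erman, Kummini and Sam determined the Betti sequences over a regular
local ring up to an unspecified scalar. We remove the scalar. The syzygy ranks
$r_1,\dots,r_n$ of a Cohen--Macaulay module of codimension $n$ can be
prescribed freely, provided that $(r_1,r_n)\neq(1,1)$ and that each of the
other ranks is at least $40n$ times the corresponding rank in the Koszul
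complex. Up to the factor $40n$, this is a converse to the
Buchsbaum--Eisenbud--Horrocks Rank Conjecture. The construction produces
perfect modules over every Noetherian local ring of depth at least $n$, and
it answers a question of the same four authors.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $R$ be a Noetherian local ring, and let $M$ be a finitely generated
torsion module with a finite minimal free resolution
\[
0\gets M\gets R^{b_0}\gets R^{b_1}\gets\cdots\gets R^{b_n}\gets 0.
\]
Write $r_i=r_i(M)$ for the rank of the map $R^{b_i}\to R^{b_{i-1}}$. These
\defi{syzygy ranks} carry the same information as the Betti sequence, because
\[
(b_0,\dots,b_n)=(r_1,\ r_1+r_2,\ \dots,\ r_{n-1}+r_n,\ r_n).
\]
The module $M$ is \defi{perfect} if its grade equals its projective dimension.
Over a regular local ring the perfect modules are the Cohen--Macaulay modules,
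and those of grade $\dim R$ are the nonzero modules of finite length.

Berkesch, Erman, Kummini and Sam \cite[Theorem~1.1]{BEKS} proved that over a
regular local ring the \emph{ratios} of the syzygy ranks are unconstrained.
Given positive integers $a_1,\dots,a_n$ with $n\le\dim R$, they find a
Cohen--Macaulay module of codimension $n$ with $r_i=\lambda a_i$ for some
$\lambda>0$. Their proof takes limits of the pure resolutions of Eisenbud and
Schreyer \cite{ES}, and it gives no bound on $\lambda$ that is independent of
the $a_i$. Some restriction on size is unavoidable. The strong form of the
Buchsbaum--Eisenbud--Horrocks Rank Conjecture (\cite{BE},
\cite[Problem~24]{Ha}; see \cite{BG} for a survey) predicts that
\begin{equation}\label{eqn:BEH}
r_i(M)\ge\binom{n-1}{i-1},
\end{equation}
and Walker \cite{Wa} proved the sum of these inequalities when $R$ is regular
and $2$ is invertible (see \cite{VW} for characteristic $2$).

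We show that $\lambda=1$ suffices once the inequalities \eqref{eqn:BEH} hold
with a linear factor to spare. No margin is needed at the two ends of the
resolution, and $R$ need not be regular.

\begin{theorem}\label{thm:main}
Let $n\ge3$, and let $R$ be a Noetherian local ring of depth at least $n$. Let
$a_1,\dots,a_n$ be positive integers such that $(a_1,a_n)\ne(1,1)$ and
\[
a_i\ge 40n\binom{n-1}{i-1}\qquad\text{for }2\le i\le n-1.
\]
Then there is a perfect $R$-module of grade $n$ whose Betti sequence is exactly
\[
(a_1,\ a_1+a_2,\ \dots,\ a_{n-1}+a_n,\ a_n).
\]
\end{theorem}

The pair $(1,1)$ has to be excluded, since over a regular ring it describes
Gorenstein quotients, whose Betti sequences are symmetric. As an example of the
theorem, every regular local ring of dimension $5$ has Artinian quotient rings
with Betti sequences
\[
(1,\,801,\,2000,\,2000,\,800+N,\,N)\quad\text{and}\quad
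(1,\,801,\,800+N,\,800+N,\,802,\,2)
\]
for every $N\ge1200$. Thus one differential can grow without bound while all
the other ranks stay fixed. This cannot be seen from the cone of Betti
sequences, since the rays through these points converge to its boundary. In
the graded setting, the difference between the cone and the semigroup of actual
Betti diagrams was studied by Erman \cite{Er1}.

In \cite[Remark~3.4 and Question~3.5]{BEKS} it is observed that the middle
Betti numbers of a finite length module admit no lower bound that grows
linearly with $b_0$ and $b_n$, and it is asked whether there are nonlinear
bounds. For graded modules of small regularity one does have
$b_i\ge b_0\binom ni$ \cite{Er2}. In general there is no unbounded lower bound
at all.

\begin{corollary}\label{cor:question}
Let $R$ be a regular local ring of dimension $n$, and let $2\le i\le n-2$. If
$B_i$ is a function such that $b_i(M)\ge B_i(b_0(M),b_n(M))$ for all nonzero
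modules $M$ of finite length, then $B_i(x,y)\le40n\binom ni$ for all positive
integers $x$ and $y$.
\end{corollary}

\subsection*{Arbitrary grade and projective dimension}
When no condition is placed on the support of $M$, much smaller ranks occur.
Over a regular local ring containing a field, Evans and Griffith \cite{EG}
proved that $r_i\ge i$ for $i<\pd M$, and examples of Bruns \cite{Br} attain
this bound. Our second theorem interpolates between that situation and the
perfect case.

\begin{theorem}\label{thm:grade}
Let $R$ be a Noetherian local ring and let $2\le n\le p\le\depth R$. Let
$a_1,\dots,a_p$ be integers with
\[
a_i\ge(p-1)\left(18\binom{n-1}{i-1}+12\right)\qquad\text{for }1\le i\le p.
\]
Then there is an $R$-module $M$ of grade $n$ and projective dimension $p$ with
$r_i(M)=a_i$ for $1\le i\le p$.
\end{theorem}

Taking $n=p$ and adding a free summand recovers the existence statement of
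\cite[Theorem~1.1]{BEKS}, whose cases of projective dimension at most $1$ are
immediate. It also shows that a single scalar serves for all integral shapes,
and it determines the best such scalar up to a polynomial factor.

\begin{corollary}\label{cor:scalar}
Let $R$ be a regular local ring of dimension $n\ge2$. There is a least positive
integer $\lambda$ such that, for all positive integers $a_1,\dots,a_n$, some
module of finite length has syzygy ranks $\lambda a_1,\dots,\lambda a_n$. It
satisfies
\[
\lambda\le30(n-1)\binom{n-1}{\lfloor (n-1)/2\rfloor}=O(\sqrt n\,2^n).
\]
If $2$ is invertible in $R$, then also $\lambda\ge2^{n-1}/n$.
\end{corollary}

We do not know whether the factor $40n$ in Theorem~\ref{thm:main} can be
replaced by a constant; see Question~\ref{q:constant}.

The proofs use neither gradings nor pure resolutions. To describe them, suppose
that $R$ is regular of dimension $n$, with punctured spectrum $U$. If the sheaf
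that a module defines on $U$ is filtered by $m$ complete intersections, then
the module has a finite length quotient whose resolution is larger by at most
$m$ Koszul complexes. In \S\ref{sec:cells} we show that a vector bundle of rank
$r$ on $U$ is a direct summand of such a sheaf, with $m=r+n-1$. We have no
control over the complementary summand, but it cancels when we compare two
extensions of the same two bundles. In \S\ref{sec:pairs} we construct two such
extensions, of rank $5(n-1)$, whose syzygy ranks differ by any given
nonnegative integers. This proves Theorem~\ref{thm:grade}. In
\S\ref{sec:ends} we lower the first and last ranks by means of Pfaffian ideals.

The cancellation was suggested by the fact, due to Thomason and Trobaugh
\cite{TT}, that the sum of a perfect complex on an open set and its shift
always extends. Roberts and Srinivas \cite{RS} used that theory to construct
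modules of finite length and finite projective dimension. For other results on
building modules through extensions and summands, see \cite{BCT}. The use of
general sections to keep the ranks of cosyzygies small comes from Bruns
\cite{Br}.

\subsection*{Notation}
From now on $(R,\fm,\Bbbk)$ is a Noetherian local ring. Modules are finitely
generated, except possibly for modules of sections of sheaves. We write
$\Omega M$ for the first syzygy module in a minimal resolution of $M$, and
$P_M=\sum_i b_i(M)t^i$ for the Poincar\'e series. If $\pd M<\infty$, then
$r_0(M)$ denotes the rank of $M$, so that
\begin{equation}\label{eqn:ranks}
P_M=r_0(M)+(1+t)\sum_{i\ge1}r_i(M)\,t^{i-1}.
\end{equation}
We use freely the Auslander--Buchsbaum formula and the equality
$\grade I=\inf_{\fp\supseteq I}\depth R_\fp$; see \cite[Chapter~1]{BH}. The
unit ideal and the zero module have infinite grade.

\section{Passage between a local ring and its large open sets}\label{sec:open}

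Fix an integer $n$ with $2\le n\le\depth R$. An open set
$U=\Spec R\smallsetminus V(\fa)$ is \defi{large} if $\fa$ is a proper ideal of
grade at least $n$. Equivalently, $U$ omits $\fm$ and contains every prime
$\fp$ with $\depth R_\fp<n$. Finite intersections of large open sets are large.
To \defi{shrink} $U$ is to replace it by a smaller large open set. The letter
$\fa$ always denotes an ideal defining the complement of the current set $U$.

We write $\cO=\cO_U$, and $N|_U$ for the sheaf on $U$ defined by a module $N$.
Since $n\ge2$, we have $\Gamma(U,\cO)=R$. Every coherent sheaf $\cY$ on $U$
equals $\Gamma(U,\cY)|_U$, and so is generated by finitely many global
sections. Applying this to the dual of a locally free sheaf $\cH$ embeds $\cH$
in some $\cO^l$. Hence $\Gamma(U,\cH)$ is finitely generated.

By a \defi{bundle} we mean a locally free sheaf of constant finite rank
\emph{with trivial determinant}. If two terms of a short exact sequence of
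locally free sheaves are bundles, then so is the third.

A module $X$ is \defi{tame} if $\depth R_\fp<n$ for every associated prime
$\fp$ of $X$. In that case $X\to\Gamma(U,X|_U)$ is injective for every large
$U$. Modules of projective dimension less than $n$ are tame, and tameness
passes to submodules and extensions.

We lift maps of sheaves by Deligne's formula \cite[Proposition~4]{De}: for any
ideal $I$, with $U'=\Spec R\smallsetminus V(I)$, and any modules $C$ and $N$,
\begin{equation}\label{eqn:deligne}
\Hom(C|_{U'},N|_{U'})=\varinjlim_s\Hom_R(I^sC,N).
\end{equation}
The next lemma keeps track of Betti numbers during such a lift. We call a map
$\varphi$ of modules \defi{negligible} if $\Tor_i^R(\varphi,\Bbbk)=0$ for all
$i$. Part (i) is a standard use of the Artin--Rees lemma; compare \cite{Le}.

\begin{lemma}\label{lem:negligible}
\leavevmode
\begin{enumerate}
\item For each module $N$ there is an $e\ge1$ such that every map $N'\to N$
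with image in $\fm^eN$ and with $\pd N'\le n$ is negligible.
\item If $N'\to N$ is injective and negligible, then $P_{N/N'}=P_N+tP_{N'}$.
\item If $0\to N_1\to N_2\to N_3\to0$ is the pushout or the pullback of a short
exact sequence along a negligible map, then $P_{N_2}=P_{N_1}+P_{N_3}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $G_\bullet$ be the minimal resolution of $\Bbbk$, and let $Z_i$ be the
module of cycles in $N\otimes G_i$. By Artin--Rees there is an $e\ge1$ with
$Z_i\cap\fm^e(N\otimes G_i)\subseteq\fm Z_i$ for all $i\le n$. Since $\fm Z_i$
consists of boundaries, (i) follows. Parts (ii) and (iii) follow from the long
exact sequence of $\Tor$. In (iii), each connecting map factors through a map
induced by the negligible map.
\end{proof}

All of our general position arguments rest on the following Bertini lemma,
which needs no hypothesis on $\Bbbk$.

\begin{lemma}\label{lem:general}
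Let $\cH$ be a locally free sheaf on a large open set $U$, generated by
sections $h_1,\dots,h_l$, and let $h_0$ be any section. Let $1\le g\le n$, and
let $W$ be a closed subset of the total space of $\cH$ that has codimension at
least $g$ in every fiber. Then there are $z_1,\dots,z_l\in R$ such that
$h_0+\sum z_ih_i$ avoids $W$ on an open subset of $U$ whose complement in
$\Spec R$ has grade at least $g$.
\end{lemma}

\begin{proof}
Put $S=R[T_1,\dots,T_l]$. The map from $\mathbb A^l_U$ to the total space of
$\cH$ given by $h_0+\sum T_ih_i$ is an affine linear surjection on each fiber.
Let $V(I)\subseteq\Spec S$ be the union of $V(\fa S)$ and the preimage of $W$.
For a prime $\fP$ of $S$ lying over $\fp$ we have
\begin{equation}\label{eqn:depth}
\depth S_\fP=\depth R_\fp+\height(\fP/\fp S)
\end{equation}
by \cite[Proposition~1.2.16]{BH}. Hence $\grade I\ge g$. By induction on $l$,
it suffices to prove that for any ideal $I\subseteq S$ of grade at least $g$
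there is a $z\in R$ such that the image of $I$ in $S/(T_l-z)$ has grade at
least $g$.

The primes $\fP\supseteq I$ with $\depth S_\fP=g$ are associated to a regular
sequence of length $g$ in $I$, so they are finite in number. If one of them
lies over $\fm$, then it equals $\fm S$ by \eqref{eqn:depth}, and it contains
no element $T_l-z$. Choose $y\in\fm$ outside all the others. Each of these
contains $T_l-y^i$ for at most one $i\ge1$, because $y^i-y^j$ is a unit times
$y^i$ when $i<j$. So for some power $z$ of $y$, every prime containing
$I+(T_l-z)$ has depth at least $g+1$. As $T_l-z$ is a nonzerodivisor, this $z$
has the required property.
\end{proof}

For $g=n$, the section avoids $W$ after shrinking $U$. We will mostly take $W$
to be the locus where a map between bundles of ranks $a$ and $b$ fails to have
maximal rank. It has codimension at least $|a-b|+1$ in each fiber.

\section{Sheaves filtered by complete intersections}\label{sec:cells}

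A \defi{cell} of codimension $j$ is a module $R/(x_1,\dots,x_j)$, where
$x_1,\dots,x_j\in\fm$ is a regular sequence and $0\le j<n$. Its Poincar\'e
series is $(1+t)^j$. A \defi{cell filtration} of \defi{length} $m$ of a sheaf
on $U$ is a finite filtration whose factors are isomorphic to
$C_1|_U,\dots,C_m|_U$ for cells $C_1,\dots,C_m$. Its \defi{weight} is the
polynomial $\sum P_{C_i}$.

\begin{proposition}\label{prop:quotient}
Let $X$ be a module such that $X|_U$ has a cell filtration of length $m$ and
weight $w$, for some large $U$. Then $X$ has a quotient $M$ of grade at least
$n$ with
\[
P_M=P_X-w+m(1+t)^n.
\]
\end{proposition}

\begin{proof}
If $m=0$, take $M=X$. Otherwise let $C|_U\hookrightarrow X|_U$ be the first
step of the filtration, with $C=R/(x_1,\dots,x_j)$. Since $\pd C=j$, the ideal
$\fa$ contains a $C$-regular sequence $y_1,\dots,y_{n-j}$. Put
$C_s=(y_1^s,\dots,y_{n-j}^s)C$. The surjection $C\to C/C_s$ lifts to a termwise
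split inclusion of Koszul complexes, so
\[
tP_{C_s}=(1+t)^n-(1+t)^j.
\]
By \eqref{eqn:deligne}, the inclusion of sheaves gives a map $C_s\to X$ for
some $s$. By Lemma~\ref{lem:negligible}(i), this map becomes negligible when we
increase $s$. It is injective, because it is injective on $U$ and $C_s$ is
tame. Therefore
\[
P_{X/C_s}=P_X-(1+t)^j+(1+t)^n.
\]
Shrink $U$ by removing $V(x_1,\dots,x_j,y_1,\dots,y_{n-j})$. Then
$C_s|_U=C|_U$, so $(X/C_s)|_U$ is filtered by the remaining $m-1$ cells. We
conclude by induction.
\end{proof}

The next proposition is the source of the linear bound in
Theorem~\ref{thm:main}. The number of cells in it depends on the rank of $V$,
and not on the Betti numbers of $V$.

\begin{proposition}\label{prop:summand}
Let $V$ be a module such that $\cV=V|_U$ is a bundle of rank $r\ge1$, for some
large $U$. There are a module $F$ and a negligible map $\pi\colon F\to V$ such
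that:
\begin{enumerate}
\item $F$ has a filtration whose factors are $r+n-1$ cells, and $P_F$ is the
sum of their Poincar\'e series;
\item after shrinking $U$, the map $F|_U\to\cV$ is a split surjection.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix an isomorphism $\det\cV\cong\cO$, and choose $e$ for $V$ as in
Lemma~\ref{lem:negligible}(i). For $q_1,\dots,q_{r+n-1}\in\fa^eV$, set
\[
x_j=q_j\wedge q_{j+1}\wedge\dots\wedge q_{j+r-1}\in\Gamma(U,\cO)=R
\qquad(1\le j\le n).
\]
By multilinearity, $x_j\in\fa$. Over a field, the $n$ maximal minors on
consecutive columns of a generic $r\times(r+n-1)$ matrix define a locus of
codimension $n$. Indeed, their leading terms for a diagonal term order are
pairwise coprime. Since $\fa^eV$ generates $\cV$, Lemma~\ref{lem:general}
applied to $\cV^{\oplus(r+n-1)}$ lets us choose the $q_i$ so that
$(x_1,\dots,x_n)$ has grade $n$. Then $x_1,\dots,x_n$ is a regular sequence.

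Put $U_j=D(x_1)\cup\dots\cup D(x_j)$, where $D(x)=\Spec R_x$. These sets lie in
$U$, and $U_n$ is large. On $D(x_j)$, the sections $q_j,\dots,q_{j+r-1}$ form a
basis of $\cV$. We construct modules $F_1\subseteq\dots\subseteq F_n$, where
$F_j$ has generators $f_1,\dots,f_{j+r-1}$, together with maps
\[
\pi\colon F_j\to V\qquad\text{and}\qquad
\sigma_j\colon\cV|_{U_j}\to F_j|_{U_j},
\]
such that $\pi(f_i)=q_i$ for all $i$, such that $\pi\sigma_j$ is the identity,
and such that
\begin{equation}\label{eqn:window}
\sigma_j(q_i)=f_i\qquad\text{for }j\le i\le j+r-1.
\end{equation}
Start with $F_1=R^r$, and let \eqref{eqn:window} define $\sigma_1$.

Suppose that $F_j$ has been constructed, with $j<n$, and put
$I_s=(x_1^s,\dots,x_j^s)$. By \eqref{eqn:deligne}, the section
$\sigma_j(q_{j+r})$ of $F_j$ over $U_j$ is represented by a map
$\varphi\colon I_s\to F_j$. The maps $\pi\varphi$ and $y\mapsto yq_{j+r}$
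represent the same section of $V$ over $U_j$. After increasing $s$, we may
therefore assume that they are equal, and also that $\varphi$ is negligible.
Form the pushout
\[
F_{j+1}=(F_j\oplus Rf_{j+r})\big/\{(\varphi(y),-yf_{j+r}): y\in I_s\}.
\]
It is an extension of the cell $R/I_s$ by $F_j$, and
$P_{F_{j+1}}=P_{F_j}+(1+t)^j$ by Lemma~\ref{lem:negligible}(iii). The map $\pi$
extends to it by $\pi(f_{j+r})=q_{j+r}$.

On $U_j$ we have $F_{j+1}=F_j$ and $f_{j+r}=\sigma_j(q_{j+r})$. Together with
\eqref{eqn:window}, this gives $\sigma_j(q_i)=f_i$ on $U_j$ for
$j+1\le i\le j+r$. These $q_i$ form a basis of $\cV$ on $D(x_{j+1})$. Hence the
rule $q_i\mapsto f_i$ defines a splitting of $\pi$ on $D(x_{j+1})$ that agrees
with $\sigma_j$ on the overlap. The two splittings glue to the desired map
$\sigma_{j+1}$.

Take $F=F_n$. Its factors are $r$ copies of $R$ and one cell of each
codimension $1,\dots,n-1$. Finally, $\pi$ is negligible because $\pd F<n$ and
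$\pi(F)\subseteq\fm^eV$.
\end{proof}

\begin{corollary}\label{cor:extend}
Let $X$ be a tame module, and let $0\to X|_U\to\cY\to\cV\to0$ be an exact
sequence of coherent sheaves on a large $U$, where $\cV$ is a bundle of rank
$r\ge1$. After shrinking $U$, there are a tame module $X^+$ and a coherent
sheaf $\cT$ such that $X^+|_U\cong\cY\oplus\cT$ and such that $\cV\oplus\cT$
has a cell filtration of length $r+n-1$ and weight $P_{X^+}-P_X$.
\end{corollary}

\begin{proof}
As $X$ is tame, it embeds in $\Gamma(U,\cY)$. Choose a finitely generated
submodule $Y$ of $\Gamma(U,\cY)$ that contains $X$ and generates $\cY$. Put
$V=Y/X$, so that $Y|_U=\cY$ and $V|_U=\cV$. Let $\pi\colon F\to V$ be as in
Proposition~\ref{prop:summand}, and set $X^+=Y\times_VF$. This is an extension
of $F$ by $X$, so it is tame, and $P_{X^+}=P_X+P_F$ by
Lemma~\ref{lem:negligible}(iii). After shrinking $U$ we have
$F|_U=\cV\oplus\cT$, with $\pi$ the first projection. Hence
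$X^+|_U\cong\cY\oplus\cT$.
\end{proof}

We now arrange for the unknown summands $\cT$ to cancel.

\begin{definition}\label{defn:matched}
Two modules $E$ and $E'$ of finite projective dimension form a \defi{matched
pair} if on some large $U$ there are nonzero bundles $\cA$ and $\cB$ and exact
sequences
\[
0\to\cB\to E|_U\to\cA\to0\qquad\text{and}\qquad
0\to\cB\to E'|_U\to\cA\to0.
\]
The \defi{rank} of the pair is the common rank of $E$ and $E'$.
\end{definition}

\begin{proposition}\label{prop:cancel}
Let $(E,E')$ be a matched pair of rank $r$, and put $m=r+b_0(E')+2(n-1)$. There
is a module $M$ of finite projective dimension and of grade at least $n$ with
\[
r_i(M)=r_i(E)+r_{i+1}(E')+m\binom{n-1}{i-1}\qquad\text{for all }i\ge1.
\]
\end{proposition}

\begin{proof}
Let $b=b_0(E')$, and let $X_0=\Omega E'\subseteq R^b$; this module is tame. Let
$\cY\subseteq\cO^b$ be the preimage of $\cB\subseteq E'|_U$. Applying
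Corollary~\ref{cor:extend} to
\[
0\to X_0|_U\to\cY\to\cB\to0
\]
gives a tame module $X_1$ with $X_1|_U\cong\cY\oplus\cT_1$. Since
$\cO^b/\cY\cong\cA$, we may apply the corollary again, to
\[
0\to X_1|_U\to\cO^b\oplus\cT_1\to\cA\to0.
\]
This gives a module $X_2$ with $X_2|_U\cong\cO^b\oplus\cT_1\oplus\cT_2$.

Now put $X=E\oplus X_2$. The sequence for $E$ in Definition~\ref{defn:matched}
shows that $X|_U$ has a filtration with factors
\[
\cO^b,\qquad\cB\oplus\cT_1,\qquad\cA\oplus\cT_2.
\]
It therefore has a cell filtration of length $b+r+2(n-1)=m$ and of weight
$b+P_{X_2}-P_{X_0}$. Proposition~\ref{prop:quotient} gives a module $M$ of
grade at least $n$ with
\[
P_M=P_E+P_{\Omega E'}-b+m(1+t)^n.
\]
The ranks of $E$ and $\Omega E'$ add up to $b$, so the formula follows from
\eqref{eqn:ranks}.
\end{proof}

\section{Prescribed Betti sequences I: large ranks}\label{sec:pairs}

To apply Proposition~\ref{prop:cancel}, we need matched pairs in which $E$ has
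prescribed syzygy ranks while $E'$ has a small resolution. We keep the
conventions of \S\ref{sec:open} and put $c=n-1$.

\begin{proposition}\label{prop:pairs}
Let $(\gamma_1,\dots,\gamma_n)=(6c,\dots,6c,4c,c)$. For all integers
$N_1,\dots,N_n\ge0$, there is a matched pair $(E,E')$ of rank $5c$ such that
both modules have projective dimension $n$ and
\[
r_i(E)=\gamma_i+N_i,\qquad r_i(E')=\gamma_i\qquad\text{for }1\le i\le n.
\]
\end{proposition}

The proof takes four lemmas. The first adapts the classical staircase
reduction of a matrix pencil to bundles. It is the step that makes the rank of
the pair independent of the $N_i$.

\begin{lemma}\label{lem:pencil}
Let $\cK$ and $\cK'$ be bundles of rank $c$ on a large $U$. Suppose that there
are a bundle $\cZ$ and injections $\iota\colon\cK\to\cZ$ and
$\iota'\colon\cK'\to\cZ$ whose cokernels are isomorphic bundles. Then, after
shrinking $U$, there are such data with $\rank\cZ=3c$.
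\end{lemma}

\begin{proof}
If $\rank\cZ\le3c$, add a free summand to $\cZ$. It thus suffices to lower the
rank of $\cZ$ when it exceeds $3c$. Let $\rho\colon\cZ\to\cV$ be the cokernel
of $\iota$, so that $\rank\cV>2c$.

The $R$-algebra $\Lambda=\End(\cZ)$ is module-finite, so $1+\theta$ is an
automorphism of $\cZ$ for every $\theta\in\fm\Lambda$. Since $\rho$ and
$\iota'$ are locally split and $\fm\notin U$, the maps $\rho\theta\iota'$ with
$\theta\in\fm\Lambda$ generate the sheaf $\mathcal Hom(\cK',\cV)$. In each
fiber of this sheaf, the noninjective maps have codimension
$\rank\cV-c+1\ge n$. By Lemma~\ref{lem:general}, after shrinking $U$, there is
a $\theta\in\fm\Lambda$ such that $\rho(1+\theta)\iota'$ is injective on every
fiber. Replace $\iota'$ by $(1+\theta)\iota'$, which has an isomorphic
cokernel.

Now $(\iota,\iota')\colon\cK\oplus\cK'\to\cZ$ is injective on every fiber. Its
cokernel $\cV_1$ is a bundle, and there are exact sequences
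\[
0\to\cK\to\coker\iota'\to\cV_1\to0\qquad\text{and}\qquad
0\to\cK'\to\coker\iota\to\cV_1\to0.
\]
Both middle terms are isomorphic to $\cV$, so we may replace $\cZ$ by $\cV$.
\end{proof}

\begin{lemma}\label{lem:embed}
Let $\cB$ be a bundle of rank $b$ on a large $U$.
\begin{enumerate}
\item For each $s\ge1$ there is a map $\cB\to\cO^{b+c}$, with components in
$\fa^s\Gamma(U,\cB^*)$, that is injective on every fiber over some large open
subset of $U$.
\item Let $E$ be a module and let $\cB\to E|_U$ be a locally split injection.
For $s\gg0$, each element of $\fa^s\Gamma(U,\cB^*)$ is the restriction of a map
$E\to R$ with image in $\fm$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from Lemma~\ref{lem:general}, since the noninjective maps have
codimension at least $c+1=n$. For (ii), the cokernel of
$\Hom_R(E,R)\to\Gamma(U,\cB^*)$ is finitely generated and vanishes on $U$. It
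is therefore killed by $\fa^{s-1}$ for $s\gg0$, and then the image of
$\fa\Hom_R(E,R)$ contains $\fa^s\Gamma(U,\cB^*)$.
\end{proof}

\begin{lemma}\label{lem:base}
For each $N\ge0$ there is a matched pair $(D,D')$ of rank $3c$, both of
projective dimension $1$, with $r_1(D)=c+N$ and $r_1(D')=c$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:general} there is a matrix $\phi\colon R^{N+c}\to R^N$ with
entries in $\fm$ that is surjective on a large $U$. Let $\cK$ be its kernel on
$U$, and let $\cK'=\cO^c$ be the kernel of a coordinate projection
$\cO^{N+c}\to\cO^N$. By Lemma~\ref{lem:pencil}, after shrinking $U$, there are
a bundle $\cZ$ of rank $3c$ and injections $\iota\colon\cK\to\cZ$ and
$\iota'\colon\cO^c\to\cZ$ whose cokernels are isomorphic to a single bundle
$\cB$ of rank $2c$.

Choose $\eta\colon\cZ\to\cO^{4c}$ as in Lemma~\ref{lem:embed}(i), with $s$
large. By Lemma~\ref{lem:embed}(ii), the map $\eta\iota$ is the restriction to
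$\cK$ of a matrix $\psi\colon R^{N+c}\to R^{4c}$ with entries in $\fm$. The map
$\eta\iota'$ is itself a matrix with entries in $\fm$. Shrink $U$ so that
$\eta$ is injective on every fiber. Then $\cA=\coker\eta$ is a bundle of rank
$c$. Set
\[
D=\coker\bigl(R^{N+c}\xrightarrow{(\phi,\psi)}R^N\oplus R^{4c}\bigr),
\qquad
D'=\coker\bigl(R^c\xrightarrow{\eta\iota'}R^{4c}\bigr).
\]
Both matrices are injective on $U$, hence injective, so they are minimal
resolutions with the stated ranks. Since $\phi$ is surjective on $U$, we have
$D|_U\cong\cO^{4c}/\eta\iota(\cK)$. Also $D'|_U=\cO^{4c}/\eta\iota'(\cO^c)$.
In each of these sheaves the image of $\cZ$ is isomorphic to $\cB$, and the
quotient by it is $\cA$.
\end{proof}

\begin{lemma}\label{lem:shift}
Let $(E,E')$ be a matched pair of modules of projective dimension less than
$n$. There is a matched pair $(\widetilde E,\widetilde E')$ of rank $2c$ with
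$\Omega\widetilde E\cong E$ and $\Omega\widetilde E'\cong E'$.
\end{lemma}

\begin{proof}
Let $\cA$ and $\cB$ be as in Definition~\ref{defn:matched}, of ranks $a$ and
$b$. Choose $\alpha\colon\cA\to\cO^{a+c}$ and $\beta\colon\cB\to\cO^{b+c}$ as
in Lemma~\ref{lem:embed}(i), with $s$ large. By Lemma~\ref{lem:embed}(ii),
$\beta$ extends both to a map $E\to\fm R^{b+c}$ and to a map
$E'\to\fm R^{b+c}$. Composing $\alpha$ with the projections to $\cA$ and taking
sections gives maps from $E$ and from $E'$ to $\fm R^{a+c}$. Together these
give maps
\[
E\to R^{b+c}\oplus R^{a+c}\qquad\text{and}\qquad E'\to R^{b+c}\oplus R^{a+c}.
\]
Let $\widetilde E$ and $\widetilde E'$ be their cokernels.

Shrink $U$ so that $\alpha$ and $\beta$ are injective on every fiber. By the
snake lemma, both maps are injective on $U$, and both cokernels restrict to
extensions of the bundle $\coker\alpha$ by the bundle $\coker\beta$. Each of
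these bundles has rank $c$. Since $E$ and $E'$ are tame, the two maps are
injective. Their images lie in $\fm R^{a+b+2c}$, so
$\Omega\widetilde E\cong E$ and $\Omega\widetilde E'\cong E'$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:pairs}]
Let $(D_j,D'_j)$ be the pair that Lemma~\ref{lem:base} gives for $N=N_j$. A
direct sum of matched pairs is a matched pair. Put $(E_n,E'_n)=(D_n,D'_n)$, and
for $j=n-1,\dots,1$ put
\[
(E_j,E'_j)=(D_j\oplus\widetilde E_{j+1},\ D'_j\oplus\widetilde E'_{j+1}).
\]
Both $E_j$ and $E'_j$ have projective dimension $n-j+1$, so
Lemma~\ref{lem:shift} applies at each step. The pair $(E_j,E_j')$ has rank $3c$
if $j=n$, and rank $5c$ otherwise. For $i\ge2$ and $j<n$ we have
$r_i(E_j)=r_{i-1}(E_{j+1})$. Hence
\[
r_i(E_1)=r_1(E_i)=N_i+c+r_0(E_{i+1})=N_i+\gamma_i,
\]
where $E_{n+1}=0$. The same computation gives $r_i(E'_1)=\gamma_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:grade}]
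We use Proposition~\ref{prop:pairs} with $p$ in place of $n$. Thus $c=p-1$ and
$(\gamma_1,\dots,\gamma_p)=(6c,\dots,6c,4c,c)$; we set $\gamma_{p+1}=0$. Put
\[
m=10c+\gamma_1+2(n-1).
\]
Let $m'=m$ if $n=p$, and let $m'=m+1$ if $n<p$. In both cases $m'\le18c$. Since
$\gamma_i+\gamma_{i+1}\le12c$, the integers
\[
N_i=a_i-\gamma_i-\gamma_{i+1}-m'\binom{n-1}{i-1}\qquad(1\le i\le p)
\]
are nonnegative. Let $(E,E')$ be the corresponding matched pair. It has rank
$5c$, and $b_0(E')=5c+\gamma_1$.

An open set that is large for $p$ is also large for $n$. So
Proposition~\ref{prop:cancel} applies with the parameter $n$. It gives a module
$M$ of grade at least $n$ and of projective dimension $p$, with
\[
r_i(M)=a_i-(m'-m)\binom{n-1}{i-1}\qquad(1\le i\le p).
\]
If $n=p$, then $M$ has grade exactly $n$, because grade is at most projective
dimension. If $n<p$, take the direct sum of $M$ with the quotient of $R$ by a
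regular sequence of length $n$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:scalar}]
The existence of $\lambda$ and the upper bound follow from
Theorem~\ref{thm:grade} with $p=n$. For the lower bound, take all $a_i=1$. The
Betti numbers of the resulting module add up to $2n\lambda$. When $2$ is
invertible, this sum is at least $2^n$ by \cite[Theorem~2]{Wa}.
\end{proof}

\section{Prescribed Betti sequences II: the two ends}\label{sec:ends}

It remains to remove the lower bounds on $a_1$ and $a_n$. Assume that
$3\le n\le\depth R$. If $M$ is perfect of grade $n$, then so is
$M^\vee=\Ext^n_R(M,R)$, and dualizing the minimal resolution gives
$r_i(M^\vee)=r_{n+1-i}(M)$. It is thus enough to be able to lower $r_1$.

We use two facts from \cite[\S2]{BE} about alternating matrices of odd size
$\nu\ge3$. Over a field, the submaximal Pfaffians of the generic such matrix
define a locus of codimension $3$. If such a matrix has entries in $\fm$ and
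its submaximal Pfaffians generate an ideal $J_0$ of grade at least $3$, then
$R/J_0$ has a minimal resolution
\[
R\gets R^\nu\gets R^\nu\gets R\gets0,
\]
in which the middle map is the matrix and the outer maps are given by the
Pfaffians.

\begin{lemma}\label{lem:ends}
Let $M$ be perfect of grade $n$, and let $u$ be an even integer with
$0\le u\le r_1(M)$. There is a perfect module $M'$ of grade $n$ with
$r_1(M')=r_1(M)+1-u$ and
\[
r_i(M')=r_i(M)+\binom{n-1}{i-1}+u\binom{n-3}{i-2}\qquad\text{for }2\le i\le n.
\]
In particular, $r_n(M')=r_n(M)+1$.
\end{lemma}

\begin{proof}
Let $L_\bullet$ be the minimal resolution of $M$. By Artin--Rees there is an
$e\ge1$ such that
\begin{equation}\label{eqn:AR}
\partial(L_i)\cap\fm^eL_{i-1}\subseteq\partial(\fm L_i)
\qquad\text{for all }i\ge1.
\end{equation}
The ideal $\fb=\fm^e\ann M$ has grade $n$. Apply Lemma~\ref{lem:general} on the
complement of $V(\fb)$, with $g=3$. It gives an alternating matrix of size
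$u+3$, with entries in $\fb$, whose submaximal Pfaffians generate an ideal
$J_0$ of grade at least $3$. Since $\pd R/J_0=3$, the ideal $\fb$ contains an
$R/J_0$-regular sequence of length $n-3$. Let $J$ be generated by $J_0$ and
this sequence. Then $R/J$ is perfect of grade $n$, the differentials of its
minimal resolution $G_\bullet$ have entries in $\fb$, and
\[
P_{R/J}=\bigl(1+(u+3)t+(u+3)t^2+t^3\bigr)(1+t)^{n-3}
=(1+t)^n+ut(1+t)^{n-2}.
\]

Choose $\psi_0\colon G_1\to L_0$ of rank $u$ modulo $\fm$. We extend it to a
chain map $\psi_i\colon G_{i+1}\to L_i$ with
$\psi_i(G_{i+1})\subseteq\fm L_i$ for $i\ge1$. Suppose that $\psi_{i-1}$ has
been chosen. The image of $\psi_{i-1}\partial$ lies in
$\fb L_{i-1}\subseteq\fm^eL_{i-1}$. It also lies in $\partial(L_i)$: for $i=1$
because $\fb M=0$, and for $i>1$ because it consists of cycles. So
\eqref{eqn:AR} provides $\psi_i$.

We obtain a map $\psi\colon J\to M$ that has rank $u$ on $\Tor_0(-,\Bbbk)$ and
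is zero on all higher $\Tor$ modules. Push out $0\to J\to R\to R/J\to0$ along
$\psi$, to get an exact sequence
\[
0\to M\to M'\to R/J\to0.
\]
The module $M'$ is perfect of grade $n$, since both outer terms are. The long
exact sequence of $\Tor$ gives $P_{M'}=P_M+P_{R/J}-u(1+t)$, and the formulas
follow from \eqref{eqn:ranks}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The hypotheses are unchanged when the sequence is reversed, so by duality we
may assume that $a_1\ge2$. Put $c=n-1$ and $u=30c+2$. For $2\le i\le n-1$, put
\[
\delta_i=\binom{n-1}{i-1}+u\binom{n-3}{i-2},
\]
and note that $\delta_i=\delta_{n+1-i}$. We claim that the sequence
\begin{equation}\label{eqn:start}
(a_1+30c,\ a_2-2\delta_2,\ \dots,\ a_{n-1}-2\delta_{n-1},\ a_n+30c)
\end{equation}
satisfies the hypotheses of Theorem~\ref{thm:grade} with $p=n$. This is clear
for the first and last entries. For $2\le i\le n-1$, write $B=\binom c{i-1}$
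and $B'=\binom{c-2}{i-2}$. Then $c\le B$ and $B'\le B$, and
\[
cB'=\frac{(i-1)(c-i+1)}{c-1}\,B\le\frac{c^2}{4(c-1)}\,B\le\frac{c+2}4\,B.
\]
The claim follows from the estimate
\begin{align*}
c(18B+12)+2\delta_i&=18cB+12c+2B+60cB'+4B'\\
&\le(33c+48)B=(33n+15)B\le40nB\le a_i.
\end{align*}

Let $M$ be a perfect module of grade $n$ with syzygy ranks \eqref{eqn:start}.
Since $a_1\ge2$, we have $r_1(M)\ge u$. Lemma~\ref{lem:ends} gives a perfect
module $M'$ with syzygy ranks
\[
(a_1-1,\ a_2-\delta_2,\ \dots,\ a_{n-1}-\delta_{n-1},\ a_n+30c+1).
\]
The last entry is at least $u$, so we may apply Lemma~\ref{lem:ends} to
$(M')^\vee$. The dual of the resulting module has syzygy ranks
$(a_1,\dots,a_n)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:question}]
If $(x,y)=(1,1)$, test the inequality on the residue field. Otherwise apply
Theorem~\ref{thm:main} with $a_1=x$, $a_n=y$, and $a_j=40n\binom{n-1}{j-1}$ for
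$2\le j\le n-1$. The resulting module has $b_0=x$, $b_n=y$, and
$b_i=a_i+a_{i+1}=40n\binom ni$.
\end{proof}

The factor $n$ in Theorem~\ref{thm:main} enters through the number of cells.
Proposition~\ref{prop:summand} uses a cell of every codimension, and
Proposition~\ref{prop:quotient} spends one Koszul complex on each cell. We have
not been able to remove this factor, nor to show that it is necessary.

\begin{question}\label{q:constant}
Does Theorem~\ref{thm:main} remain true if $40n$ is replaced by a suitable
constant that is independent of $n$?
\end{question}

\end{document}
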